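\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ST}{{\mathcal S}_N}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bset}{{\boldsymbol \eta}}

\begin{document}

\title{A Short Proof of the Spectral Gap Bound\\ for the Stochastic Exchange Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlen, Posta and T\'oth that the mean-field
stochastic exchange model with rates $(\eta_i+\eta_j)^\gamma$, $0\leq\gamma\leq 1$, has a
spectral gap bounded away from zero independently of the number of particles. We use the
reduction to three particles due to Caputo and Sasada, and supply the three-particle estimate
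that it was lacking. This estimate comes from viewing the triangle as half of a torus on
which the three energies are pairwise independent. The proof gives the lower bound $1/64$ for
every $\gamma\in[0,1]$, and the exact gap for $\gamma=1$.
\end{abstract}

\medskip
\leftline{\footnotesize{\qquad Mathematics subject classification numbers: 60J25, 60J46, 60K35}}
\leftline{\footnotesize{\qquad Key Words: spectral gap, energy exchange, pairwise independence}}

\section{Introduction}

\subsection{The model and the main result}

Consider $N\geq 2$ particles whose energies form a point of the simplex
$$
\ST := \Big\{\bset=(\eta_1,\dots,\eta_N)\in\R_+^N \ :\ \sum_{j=1}^N\eta_j = N\Big\}\ .
$$
In the stochastic exchange model with exponent $\gamma$, the pair $e=\{i,j\}$ collides at rate
$\frac{2}{N-1}(\eta_i+\eta_j)^\gamma$. A collision takes $\bset$ to the configuration
$\bset^{e,\alpha}$ obtained by the substitution
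\begin{equation}\label{rule}
(\eta_i,\eta_j)\ \longmapsto\ \big(\alpha(\eta_i+\eta_j),\,(1-\alpha)(\eta_i+\eta_j)\big)\ ,
\end{equation}
where $\alpha$ is uniform on $[0,1]$.\footnote{Formula (1.2) of \cite{CPT} shows convex
combinations of $\eta_i$ and $\eta_j$ instead, which we read as a misprint. The rule
\eqref{rule} is the one described there in words, and it yields the conditional expectations
used throughout that paper.}

Write $\sigma_N$ for normalized Lebesgue measure on $\ST$, and $\cH_N$ for the real Hilbert space
$L^2(\sigma_N)$. For a set $A$ of indices put $\eta_A:=\sum_{i\in A}\eta_i$, and for a pair $e$ put
$$
Q_ef(\bset) := \int_0^1 f(\bset^{e,\alpha})\,\dd\alpha\ .
$$
This is the conditional expectation under $\sigma_N$ given the energies outside $e$. It is
therefore an orthogonal projection, and it commutes with multiplication by any bounded function
of those energies, such as $\eta_e^\gamma$. The generator of the process and its spectral gap are
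\begin{align*}
L_{\gamma,N} &:= -\frac{2}{N-1}\sum_e \eta_e^\gamma\,(I-Q_e)\ ,\\
\Delta_{\gamma,N} &:= \inf\{ -\langle f,L_{\gamma,N}f\rangle\ :\ f\in\cH_N,\ \|f\|_2=1,\ \langle f,1\rangle=0\}\ .
\end{align*}
Since $\frac{2}{N-1}=N\binom{N}{2}^{-1}$, this is the normalization of \cite{CPT}. Changing the
mean energy per particle from $1$ to $E$ only multiplies the rates, and hence the gap, by $E^\gamma$.

Carlen, Posta and T\'oth \cite[Theorem 1.3]{CPT} proved that $\inf_N\Delta_{\gamma,N}>0$ for each
$\gamma\in[0,1]$. We prove their theorem in the following explicit form.

\begin{thm}\label{MAIN}
For every $N\geq 2$ and every $\gamma\in[0,1]$,
$$
\Delta_{\gamma,N}\geq \frac1{64}\ .
$$
If $\gamma\in[\frac12,1]$, then $\Delta_{\gamma,N}\geq\frac16$.
\end{thm}

\subsection{Background and previous results}

Exchange processes with $\gamma=\frac12$ come from the work of Gaspard and Gilbert
\cite{GG08,GG09} on heat transport in lattices of confined billiard particles. Grigo, Khanin and
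Sz\'asz \cite{GKS12} bounded the gap of nearest-neighbor exchange processes whose rates stay away
from zero. For rates that may vanish, Sasada \cite{S15} reduced the nearest-neighbor problem to the
mean-field one considered here. The mean-field gap at $\gamma=0$ was computed by Caputo \cite{C08}
and by Giroux and Ferland \cite{GF08}, and Sasada obtained a uniform bound for $\gamma\geq1$.

Two approaches have been taken to $0<\gamma<1$. The first is Sasada's. Caputo had shown, by
expanding the square of the generator over triples of particles, that a three-particle gap above a
certain threshold gives a bound for all $N$. (Knabe \cite{K88} used a similar squaring argument for
quantum spin systems.) Sasada extended this to energy-dependent rates, where it compares the gap at
exponent $\gamma$ with the gap at exponent $2\gamma$ \cite[Proposition 2.2]{S15}. However, as
reported in \cite{CPT}, the computation meant to show that the threshold is exceeded is incorrect.

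The second approach, which gave the only complete proof known to us, is that of \cite{CPT}. It is an
induction on $N$ modeled on the work of Carlen, Carvalho and Loss on the Kac walk \cite{CCL03,CCL14}.
It requires the gap of an auxiliary $N$-particle process up to an error summable in $N$. To reach this
accuracy, a correlation operator is diagonalized in orthogonal polynomials, trial functions are
split into three components, and the resulting diagonal and off-diagonal terms are estimated
separately. A further argument handles small $N$.

We return to the first approach and show that the missing three-particle estimate has an elementary
proof, about a page long. No induction on $N$, orthogonal polynomials or asymptotic estimates are
needed, and neither are the known results for $\gamma=0$ and $\gamma=1$. The squaring and the doubling
of the exponent in Section~\ref{RED} are Caputo's and Sasada's ideas, and we prove everything that we
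use of them. Our contribution is Theorem~\ref{THREE}, together with the observation that at
$\gamma=1$ the reduction loses nothing, which gives the exact gap in Section~\ref{END}. The case
$\gamma=1$ of Theorem~\ref{THREE} has a discrete precursor: Martin and Wagner \cite{MW15} found the
whole spectrum of the analogous walk on the lattice points of a triangle, by constructing an
eigenbasis.

\section{The reduction to three particles}\label{RED}

Equip the triangle $\cT:=\{x\in\R_+^3 : x_1+x_2+x_3=1\}$ with its uniform probability measure, and
let $P_k$ be the conditional expectation given $x_k$. A collision of the two particles other than
$k$ involves the energy $1-x_k$, so the three-particle process is described by the operator
$$
M_\gamma := \sum_{k=1}^3 (1-x_k)^\gamma (I-P_k)
$$
on $L^2(\cT)$. The following estimate is proved in Section~\ref{TRI}.

\begin{thm}\label{THREE}
Let $\gamma\in[0,1]$ and $\delta:=(1-\gamma)/64$. For every $f\in L^2(\cT)$ with mean zero,
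$$
\langle f,M_\gamma f\rangle\geq(1+\delta)\|f\|_2^2\ .
$$
\end{thm}

Now fix $N\geq2$. For any $\gamma\geq0$, define bounded non-negative operators on $\cH_N$ by
$$
h_e := \eta_e^\gamma(I-Q_e)\qquad{\rm and}\qquad H_\gamma:=\sum_e h_e\ .
$$
Note that $\sum_e h_e^2=H_{2\gamma}$. Inequalities between operators are meant in the sense of
quadratic forms.

\begin{lm}\label{SQUARE}
For $\gamma\in[0,1]$,
\begin{equation}\label{sq}
H_1^2\geq NH_1\qquad{\rm and}\qquad H_\gamma^2\geq\frac{1-\gamma}{64}\,N H_{2\gamma}\ .
\end{equation}
\end{lm}

\begin{proof}
For a triple $T$ of indices, let $h_T:=\sum_{e\subset T}h_e$. If $e$ and $e'$ are disjoint, the
operators $Q_e$, $Q_{e'}$, $\eta_e^\gamma$ and $\eta_{e'}^\gamma$ all commute, so $h_eh_{e'}\geq0$.
Two distinct pairs that meet lie in exactly one triple, and a single pair lies in $N-2$ triples.
Expanding $H_\gamma^2$ and discarding the products over disjoint pairs, we get
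\begin{equation}\label{expand}
H_\gamma^2\ \geq\ \sum_T h_T^2-(N-3)\sum_e h_e^2\ .
\end{equation}

Given the energies outside $T$, the vector $(\eta_i/\eta_T)_{i\in T}$ is uniform on $\cT$, and $h_T$
acts in these variables as $\eta_T^\gamma M_\gamma$. By Theorem~\ref{THREE} and $M_\gamma1=0$, the
spectrum of $M_\gamma$ lies in $\{0\}\cup[1+\delta,\infty)$, so that
$M_\gamma^2\geq(1+\delta)M_\gamma$. Integrating over the energies outside $T$ gives
$h_T^2\geq(1+\delta)\eta_T^\gamma h_T$. Since $h_e^2=\eta_e^\gamma h_e$, \eqref{expand} yields
$$
H_\gamma^2\ \geq\ \sum_e w_eh_e\ ,\qquad
w_e:=(1+\delta)\sum_{k\notin e}(\eta_e+\eta_k)^\gamma-(N-3)\eta_e^\gamma\ .
$$
The function $w_e$ depends only on the energies outside $e$, so
$\langle f,w_eh_ef\rangle=\int w_e\eta_e^\gamma(f-Q_ef)^2\dd\sigma_N$, and it is enough to bound $w_e$
pointwise. For $\gamma=1$ we have $\delta=0$ and
$$
w_e=(N-2)\eta_e+(N-\eta_e)-(N-3)\eta_e=N\ ,
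$$
which proves the first inequality. The second follows from
$w_e\geq(1+(N-2)\delta)\,\eta_e^\gamma\geq N\delta\,\eta_e^\gamma$.
\end{proof}

The first inequality in \eqref{sq} settles the case $\gamma=1$, and the second carries the bound to
smaller exponents.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $N\lambda_\gamma$ be the bottom of the spectrum of $H_\gamma$ on the invariant subspace of
functions with mean zero. Then
\begin{equation}\label{norm}
\Delta_{\gamma,N}=\frac{2N}{N-1}\,\lambda_\gamma\ \geq\ 2\lambda_\gamma\ .
\end{equation}
For a given $\gamma$, choose unit vectors $f_n$ with mean zero such that
$\|H_\gamma f_n-N\lambda_\gamma f_n\|_2\to0$.

First let $\gamma=1$. If $H_1f=0$, then $f=Q_ef$ almost everywhere for every $e$. In the interior of
$\ST$, the distributional derivative of $f$ then vanishes in the direction of every edge of the
simplex, so $f$ is constant. By \eqref{sq}, $H_1$ has no spectrum in $(0,N)$. Hence $\lambda_1\geq1$.

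Next let $\frac12\leq\gamma\leq1$, and put $\theta:=(1-\gamma)/\gamma\in[0,1]$. By the weighted
arithmetic-geometric mean inequality, for all $s\geq0$,
$$
s\ \leq\ (1-\theta)s^\gamma+\theta s^{2\gamma}\ \leq\ s^\gamma+2(1-\gamma)s^{2\gamma}\ .
$$
Taking $s=\eta_e$ and using \eqref{sq},
$$
H_1\ \leq\ H_\gamma+2(1-\gamma)H_{2\gamma}\ \leq\ H_\gamma+\frac{128}{N}H_\gamma^2\ .
$$
Testing this on $f_n$ and letting $n\to\infty$ gives $1\leq\lambda_\gamma+128\lambda_\gamma^2$. Since
$\frac1{12}+\frac{128}{144}<1$, we conclude that $\lambda_\gamma\geq\frac1{12}$.

For $0<\gamma<\frac12$, \eqref{sq} gives $H_{2\gamma}\leq\frac{128}{N}H_\gamma^2$, and testing on $f_n$
gives $\lambda_{2\gamma}\leq128\lambda_\gamma^2$. Thus $\lambda_{2\gamma}\geq\frac1{128}$ implies
$\lambda_\gamma\geq\frac1{128}$. Finitely many doublings bring $\gamma$ into $[\frac12,1]$, so
$\lambda_\gamma\geq\frac1{128}$ for all $\gamma\in(0,1]$.

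Finally, $H_\gamma\leq N^\gamma H_0$, so letting $\gamma\downarrow0$ gives $\lambda_0\geq\frac1{128}$.
The theorem now follows from \eqref{norm}.
\end{proof}

\section{The bound for three particles}\label{TRI}

In this section $\EE$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the uniform probability
measure on $\cT$. Any two of the coordinates have joint density $2$ on
$\{(t,r)\in\R_+^2: t+r\leq1\}$, and each single coordinate has density $2(1-t)$ on $[0,1]$.

The correlations between the coordinates are controlled by the next lemma, which uses a standard
example of three pairwise independent random variables.

\begin{lm}\label{TORUS}
If $\varphi_1,\varphi_2,\varphi_3\in L^2([0,1],\dd t)$ each have integral zero, then
$$
\EE\Big[\Big(\sum_{k=1}^3\varphi_k(x_k)\Big)^2\Big]\ \leq\ 2\sum_{k=1}^3\int_0^1\varphi_k(t)^2\,\dd t\ .
$$
\end{lm}

\begin{proof}
For $(y_1,y_2)$ in the unit square, define $y_3\in[0,1)$ by $y_1+y_2+y_3\in{\mathbb Z}$. Under
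Lebesgue measure on the square, $y_1$, $y_2$ and $y_3$ are uniform on $[0,1]$ and pairwise
independent, so the three functions $\varphi_k(y_k)$ are orthogonal. On the half of the square where
$0<y_1+y_2\leq1$, we have $y_3=1-y_1-y_2$. The left side of the claimed inequality is therefore
\[
2\iint_{y_1+y_2\leq1}\Big(\sum_k\varphi_k(y_k)\Big)^2
\ \leq\ 2\iint_{[0,1]^2}\Big(\sum_k\varphi_k(y_k)\Big)^2
\ =\ 2\sum_k\int_0^1\varphi_k^2\ .\qedhere
\]
\end{proof}

Fix $f\in L^2(\cT)$ with $\EE f=0$ and $\|f\|_2=1$. Put
$$
u_k:=(1-x_k)P_kf\ ,\qquad v_k:=(1-x_k)(f-P_kf)\ ,\qquad u:=\sum_ku_k\ ,\qquad v:=\sum_kv_k\ ,
$$
and define three non-negative numbers by
\begin{align*}
a&:=\langle f,u\rangle=\sum_k\EE\big[(1-x_k)(P_kf)^2\big]\ ,\\
b&:=\langle f,v\rangle=\sum_k\EE\big[(1-x_k)(f-P_kf)^2\big]\ ,\\
c&:=\sum_k\EE\big[x_k(1-x_k)(f-P_kf)^2\big]\ .
\end{align*}
Since $\sum_k(1-x_k)=2$, we have $u+v=2f$ and $a+b=2$. The number $b$ equals $\langle f,M_1f\rangle$,
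and $c$ will measure what is gained by lowering $\gamma$. We show that $b$ is at least $1$, and that
$c$ cannot be small when $b$ is close to $1$.

\begin{lm}\label{BC}
With this notation, $b\geq1$ and $64c\geq4-3b$.
\end{lm}

\begin{proof}
Write $u_k=\varphi_k(x_k)$. Because $x_k$ has density $2(1-t)$,
$$
2\int_0^1\varphi_k\,\dd t=\EE[P_kf]=0\qquad{\rm and}\qquad 2\sum_k\int_0^1\varphi_k^2\,\dd t=a\ .
$$
Lemma~\ref{TORUS} then says that
\begin{equation}\label{key}
\|u\|_2^2\leq a\ .
\end{equation}
Hence $a=\langle f,u\rangle\leq\sqrt a$, so $a\leq1$ and $b\geq1$.

For the second claim, note that $\langle u_k,v_k\rangle=0$, since $P_ku_k=u_k$ and $P_kv_k=0$. By
\eqref{key} and the arithmetic-geometric mean inequality,
\begin{equation}\label{cross}
a\ \leq\ 2a-\|u\|_2^2\ =\ \langle u,v\rangle\ =\ \sum_{j\neq k}\langle u_j,v_k\rangle
\ \leq\ \sum_{j\neq k}\EE\Big[\frac{u_j^2}{8\sqrt{x_k}}+2\sqrt{x_k}\,v_k^2\Big]\ ,
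\end{equation}
where the sums run over the six ordered pairs. For $j\neq k$,
$$
\EE\Big[\frac{u_j^2}{\sqrt{x_k}}\Big]
=2\int_0^1\varphi_j(t)^2\int_0^{1-t}\frac{\dd r}{\sqrt r}\,\dd t\ \leq\ 4\int_0^1\varphi_j^2\,\dd t\ .
$$
Each index occurs twice as $j$ and twice as $k$. The terms containing $u_j^2$ in \eqref{cross}
therefore add up to at most $a/2$, and we obtain
$$
a\ \leq\ \sum_k\EE\big[8\sqrt{x_k}\,v_k^2\big]\ .
$$
Now $8\sqrt{x_k}\leq\frac12+32x_k$ and $v_k^2\leq(1-x_k)(f-P_kf)^2$. Thus $2-b=a\leq\frac12b+32c$, which
is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THREE}]
We may assume that $\|f\|_2=1$. Bernoulli's inequality $(1-t)^{\gamma-1}\geq1+(1-\gamma)t$ gives
$(1-t)^\gamma\geq(1-t)+(1-\gamma)\,t(1-t)$ for $0\leq t<1$. Hence, by Lemma~\ref{BC},
\[
\langle f,M_\gamma f\rangle\ \geq\ b+64\delta c\ \geq\ (1-3\delta)b+4\delta\ \geq\ 1+\delta\ .\qedhere
\]
\end{proof}

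This completes the proof of Theorem~\ref{MAIN}.

\section{The exact gap for $\gamma=1$}\label{END}

We end by showing that the bound obtained above for linear rates is sharp. This is not needed for
Theorem~\ref{MAIN}.

\begin{thm}\label{EXACT}
For every $N\geq2$, ${\displaystyle \Delta_{1,N}=\frac{2N}{N-1}}$.
\end{thm}

\begin{proof}
We have seen that $\lambda_1\geq1$, so by \eqref{norm} it remains to show that $\lambda_1\leq1$. Let $f$
be the indicator function of $\{\eta_1<\varepsilon\}$, and let $p$ be its mean. Then $h_ef=0$ unless
$1\in e$, and $\langle f,h_ef\rangle\leq\int\eta_ef^2\dd\sigma_N$ for every $e$. Since
$\sum_{e\ni1}\eta_e=N+(N-2)\eta_1$,
$$
N\lambda_1\,p(1-p)\ \leq\ \langle f,H_1f\rangle\ \leq\ \big(N+(N-2)\varepsilon\big)\,p\ .
$$
Divide by $Np$ and let $\varepsilon\downarrow0$.
\end{proof}

For $N=3$, this says that the gap of $M_1$ is exactly $1$, which is the threshold in the argument of
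Caputo and Sasada. Lemma~2.2 of \cite{S15} asserts that the gap of $\frac13M_1$ is strictly larger
than $\frac13$, and so it fails for the uniform measure. The doubling argument needs strictness only
for $\gamma<1$, and there Theorem~\ref{THREE} provides it.

Lemma~\ref{TORUS} relies on the equilibrium measure being uniform, as it is in the main theorem of
\cite{CPT}. The last section of \cite{CPT} points out that the inductive method can also be applied to
other symmetric Dirichlet measures. We make no claim about those.

\end{document}
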